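\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\zero{\mathtt 0}
\newcommand\one{\mathtt 1}
\newcommand\eps{\varepsilon}

\title{Pushdown Generators and Piecewise Smooth Distributions\\[4pt]
\large What a Stack Adds to Exact Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the laws of the random reals whose binary digits are written by a
pushdown automaton tossing fair coins. We prove that, wherever such a
distribution function is sufficiently differentiable, it is a polynomial with
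algebraic coefficients, and that its isolated singular points are rational.
Conversely, every piecewise polynomial distribution function of this kind can be
generated, provided that its density has no isolated irrational zero. Outside
this degenerate case, and in particular for all positive densities, this solves
the pushdown version of Knuth and Yao's problem of classifying the smooth
distributions that can be sampled exactly.
\end{abstract}

\section{Introduction}

In 1976, Knuth and Yao~\cite{KY} proposed to measure the difficulty of a
probability distribution by the kind of machine needed to sample it exactly. The
machine reads fair coin tosses and writes, one after the other, the binary digits
of a random number $X\in[0,1]$. For example, copying the tosses gives the uniform
distribution, and a finite memory is enough for the maximum of two uniform
variables. Knuth and Yao showed that, for a finite-state machine, the
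distribution function $F(x)=\Pr(X\le x)$ can be analytic only if it is a
polynomial with rational coefficients, and they asked which polynomials occur.
Kindler and Romik~\cite{KR} answered the question. The smooth distribution
functions of finite-state generators are exactly the polynomial ones with
rational coefficients whose derivative has no irrational zero in $[0,1]$.

A finite memory rules out recursion. The next class of machines is that of
pushdown automata, or equivalently of first-order recursive programs over finite
data types. The study of context-free generators goes back to Yao~\cite{Yao}. To
our knowledge, the classification of their smooth distributions has remained open.

There is a reason to expect many new distributions. When the task is to turn a
coin of unknown bias $p$ into a coin of bias $f(p)$, finite automata give only
rational functions $f$, whereas a stack gives algebraic ones such as
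$\sqrt p$~\cite{MP}. Moreover, the finite-state theory rests on the fact that the
conditional laws of the unwritten digits span a finite-dimensional space. With an
unbounded stack, nothing forces this.

We show that the stack nevertheless brings new \emph{coefficients}, but neither
new functions nor new break points. Call $F$ \emph{piecewise smooth} if it is
$C^\infty$ on $(0,1)$ outside a finite set; jumps are allowed.

\begin{theorem}\label{th:main}
Let $F$ be the distribution function of a probability measure on $[0,1]$, and
assume that $F$ is piecewise smooth. Consider the following condition.
\begin{itemize}
\item[$(\ast)$] There are rational numbers $0=t_0<\dots<t_s=1$ such that, on each
interval $(t_i,t_{i+1})$, the function $F$ is a polynomial with real algebraic
coefficients.
\end{itemize}
If $F$ is generated by a pushdown automaton with fair coins, then $(\ast)$ holds.
Conversely, if $(\ast)$ holds and $F'$ has no isolated irrational zero, then $F$
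is generated by such an automaton.

In particular, a positive $C^\infty$ probability density on $(0,1)$ can be
generated if and only if it is a polynomial with real algebraic coefficients.
\end{theorem}

Thus a stack makes it possible to sample $F(x)=\alpha x^2+(1-\alpha)x$ for
$\alpha=1/\sqrt2$, which no finite-state generator can do. It does not give
$F(x)=\sqrt x$ or $F(x)=2x/(1+x)$, nor a truncated exponential or Gaussian law.
Less obviously, it does not give the uniform distribution on $[0,\alpha]$, even
though this distribution function is piecewise linear with algebraic coefficients.

The necessary condition comes from two local results, which assume nothing about
$F$ elsewhere. The first one (Theorem~\ref{th:smooth}) attaches to each generator
an integer $r$ such that $F$ is a polynomial on every interval where it is $C^r$.
The finite-dimensional space of the finite-state theory is replaced here by a
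finitely generated algebra. The second one (Theorem~\ref{th:singular}) says that
an isolated singular point $\theta$ is rational. For this we use iterated finite
differences, which vanish on every small dyadic interval near $\theta$ that does
not contain it. A sum over all words of a given length then retains a single
term, the one indexed by the digits of $\theta$.

Theorem~\ref{th:main} leaves one case undecided, that of a polynomial density
which touches zero at an irrational point, such as a multiple of $(2x^2-1)^2$. We
expect that these cannot be generated, but we do not prove it. We do prove that a
transcendental zero is impossible even when arbitrary real transition
probabilities are allowed (Proposition~\ref{prop:zeros}).

\paragraph{Contents.}
Section~\ref{sec:compendium} collects the facts about formal series that we need.
Section~\ref{sec:generators} defines the generators and describes their output by
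a proper system of equations (Proposition~\ref{prop:system}).
Sections~\ref{sec:smooth} and~\ref{sec:singular} prove the two local results.
Section~\ref{sec:converse} constructs the generators and completes the proof of
Theorem~\ref{th:main}. Section~\ref{sec:zeros} is about the zeros of the density,
and Section~\ref{sec:related} discusses earlier work.

\paragraph{Notations.}
We write $\Sigma=\{\zero,\one\}$, and $\eps$ for the empty word. For
$w=b_1\cdots b_n\in\Sigma^*$ we set $x_w=\sum_i b_i2^{-i}$ and
$I_w=[x_w,x_w+2^{-n}]$. The difference operator of step $h$ is
$\Delta_hF(x)=F(x+h)-F(x)$, and $\Delta_h^r$ is its $r$-th iterate.

\section{Compendium of formal series}\label{sec:compendium}

A \emph{series} is a map $S:\Sigma^*\to\R$, and $S(\eps)$ is its \emph{constant
term}. Series form a noncommutative $\R$-algebra for the product
$(ST)(w)=\sum_{uv=w}S(u)T(v)$. A word is identified with its indicator series.
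The \emph{left quotient} of $S$ by a word $u$ is given by $(u^{-1}S)(w)=S(uw)$.
For a letter $a$ we have
\begin{equation}\label{eq:leibniz}
a^{-1}(ST)=(a^{-1}S)\,T+S(\eps)\,a^{-1}T .
\end{equation}

Consider a system $y_i=P_i$ $(1\le i\le k)$, where the $P_i$ are noncommutative
polynomials in the letters and the unknowns. It is \emph{proper} if each monomial
of each $P_i$ contains a letter or at least two occurrences of unknowns. If the
$y_j$ have no constant term, the coefficient of $w$ in $P_i(y)$ then depends only
on coefficients of shorter words. So a proper system has exactly one solution
without constant terms, which we call its \emph{solution}. The coefficients of
this solution lie in the ring generated by those of the system. The next two
lemmas are classical~\cite{CS,Ros,SS}; we include the short proofs.

\begin{lemma}\label{lem:algebraic}
Let $(y_i)$ be the solution of a proper system, and let $L\subseteq\Sigma^*$ be a
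regular language. Then each $\sum_{w\in L}y_i(w)z^{|w|}$ is algebraic over $\R(z)$.
\end{lemma}
\begin{proof}
Let $A_\zero,A_\one$ be the $m\times m$ transition matrices of a deterministic
automaton for $L$, and let $A_w$ be their product along $w$. The map
$S\mapsto\sum_wS(w)A_wz^{|w|}$ is an algebra homomorphism into the matrices over
$\R[[z]]$. Hence the $km^2$ entries $\xi$ of the images of the $y_i$ satisfy
$km^2$ polynomial equations $\xi-\widetilde P(z,\xi)=0$. Each monomial of
$\widetilde P$ is divisible by $z$ or has degree at least two in $\xi$, and $\xi$
vanishes at $z=0$. So the Jacobian matrix with respect to $\xi$, evaluated at this
solution, is the identity modulo $z$. By the Jacobian
criterion~\cite[Ch.~VIII, \S5]{Lang}, a solution of a square polynomial system at
which the Jacobian determinant is nonzero is algebraic over the field of
coefficients, here $\R(z)$. The series of the statement is a sum of components of
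$\xi$.
\end{proof}

\begin{lemma}\label{lem:quotients}
Let $(y_i)$ be the solution of a proper system. There is a square matrix $M$, whose
entries are polynomials without constant term in the letters and the $y_i$, with
the following property. The unital algebra $\mathcal A$ generated by the letters,
the $y_i$ and the entries of $N=\sum_{n\ge0}M^n$ is closed under left quotients.
\end{lemma}
\begin{proof}
Sorting monomials by their first symbol, write
$P_i=\sum_{a\in\Sigma}a\,C_{a,i}+\sum_jy_jM_{ji}$. The $M_{ji}$ have no constant
term because the system is proper. View $y$ and $C_a$ as row vectors.
By~\eqref{eq:leibniz} we have $a^{-1}y=C_a+(a^{-1}y)M$, that is, $a^{-1}y=C_aN$.
So $a^{-1}$ maps the letters and the $y_i$ into $\mathcal A$, and
by~\eqref{eq:leibniz} it does the same with the entries of $M$. From $N=I+MN$ we
get $a^{-1}N=(a^{-1}M)N$. All the generators of $\mathcal A$ are therefore mapped
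into $\mathcal A$, and we conclude by~\eqref{eq:leibniz}.
\end{proof}

A real sequence $\alpha$ is \emph{P-recursive} if it satisfies, for all large $n$,
a recurrence $\sum_{l=0}^Lp_l(n)\alpha(n+l)=0$ with polynomial coefficients and
$p_L\ne0$. The coefficients of an algebraic power series form a P-recursive
sequence. P-recursive sequences are closed under shifts, linear combinations and
termwise products~\cite{Stanley}.

\section{Pushdown generators}\label{sec:generators}

\subsection{Machines and Distributions}

\begin{definition}
A \emph{pushdown generator} consists of a finite set of states, a finite stack
alphabet $\Gamma$, an initial state $q_0$, an initial symbol $Z_0\in\Gamma$, and
finitely many rules
\[
pZ\xrightarrow{\;u,\;\pi\;}q\gamma ,
\]
where $p,q$ are states, $Z\in\Gamma$, $\gamma\in\Gamma^*$ has length at most two,
$u\in\Sigma\cup\{\eps\}$ and $\pi>0$. For each $pZ$, the numbers $\pi$ of the rules
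with left-hand side $pZ$ add up to $1$.

A run starts from $q_0Z_0$. In state $p$, with $Z$ on top of the stack, the above
rule is chosen with probability $\pi$. The generator then writes $u$, replaces $Z$
by $\gamma$ and moves to state $q$. It stops if the stack becomes empty. We require
that the output be almost surely infinite.

The generator is \emph{rational} if all the $\pi$ are rational, and
\emph{finite-state} if all the $\gamma$ have length one.
\end{definition}

A rational choice can be made from fair coins by rejection, with a finite memory.
So rational generators produce the same distributions as pushdown automata with
fair coins. Recursive procedures with finitely many possible local values are
compiled into generators in the usual way: frames go on the stack and results are
returned in the state. Unless we say that a generator is rational, its
probabilities are arbitrary real numbers.

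If the output is $b_1b_2\cdots$, we set $X=\sum_ib_i2^{-i}$ and
$F(x)=\Pr(X\le x)$, and we say that $F$ is \emph{generated}. We write $\mu(w)$ for
the probability that the output begins with $w$. This event is implied by $X$
lying in the interior of $I_w$, and it implies $X\in I_w$. Hence
\begin{equation}\label{eq:mu}
\mu(w)=F(x_w+2^{-|w|})-F(x_w)
\qquad\text{if $F$ is continuous at both ends of $I_w$.}
\end{equation}

\begin{example}[Order statistics]\label{ex:beta}
The following is a variant, for rational intervals, of a construction of Knuth and
Yao~\cite{KY}; see also~\cite{KR}. Fix an integer $q\ge1$. For $0\le l<q$ and
$1\le k\le n$, let $\beta(l,k,n)$ be the law of the $k$-th smallest of $n$
independent uniform variables on $[l/q,(l+1)/q]$. With $y=qx-l$, its density on
this interval is a positive rational multiple of $y^{k-1}(1-y)^{n-k}$.

It is generated by a rational finite-state generator. In state $(l,k,n)$, toss $n$
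coins, let $j$ be the number of heads, and set
\[
(l',k',n')=\begin{cases}(2l,\,k,\,j)&\text{if }k\le j,\\
(2l+1,\,k-j,\,n-j)&\text{otherwise.}\end{cases}
\]
Write the digit $b=\lfloor l'/q\rfloor$ and go to state $(l'-bq,k',n')$. Since
$n'\le n$, finitely many states are reachable.

To check this, think of $j$ as the number of variables that fall in the left half
of the interval. Given $j$, the order statistic is the $k'$-th smallest of $n'$
uniform variables on $[l'/2q,(l'+1)/2q]$. So it has the law of $(b+X')/2$, where
$X'$ has law $\beta(l'-bq,k',n')$. Iterating $t$ times couples $\beta(l,k,n)$ with
the generated number within distance $2^{-t}$, so the two laws are equal.
\end{example}

\subsection{The Equations of a Generator}

A generator may run for an unbounded time without writing, so its natural
equations are not proper. We remove the silent moves, as one does for
probabilistic grammars~\cite{AMP}. This is where algebraic numbers appear.

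\begin{proposition}\label{prop:system}
For every pushdown generator, the series $\mu-1$ is a component of the solution of
a proper system with non-negative coefficients. If the generator is rational,
these coefficients are algebraic numbers, and hence so are all the $\mu(w)$.
\end{proposition}
\begin{proof}
For a stack word $\gamma$, let $T_{p\gamma q}(w)$ be the probability that the run
from $p\gamma$ empties the stack in state $q$, having written exactly $w$. For
$w\ne\eps$, let $U_{p\gamma}(w)$ be the probability that the output of the run from
$p\gamma$, finite or not, begins with $w$. Set $U_{p\gamma}(\eps)=0$, so that
$\mu-1=U_{q_0Z_0}$.

The series $T_{p\eps q}$ is $1$ if $p=q$ and $0$ otherwise, and $U_{p\eps}=0$.
Cutting a run when the second stack symbol is first exposed gives
\[
T_{pYZq}=\sum_tT_{pYt}\,T_{tZq},\qquad
U_{pYZ}=U_{pY}+\sum_tT_{pYt}\,U_{tZ}.
\]
Conditioning on the first rule $pZ\xrightarrow{u,\pi}t\gamma$ gives
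\[
T_{pZq}=\sum\pi\,u\,T_{t\gamma q},\qquad
U_{pZ}=\sum\pi\,(u^++u\,U_{t\gamma}),
\]
where $u^+=u$ if $u$ is a letter and $u^+=0$ if $u=\eps$. So the finite family $y$
of all the $T_{pZq}$ and $U_{pZ}$ satisfies a polynomial system $y=P(y)$ with
non-negative coefficients.

Let $y^{(n)}$ be defined like $y$, counting only the events realized within $n$
steps. Then $y^{(0)}=0$, $y^{(n+1)}\le P(y^{(n)})$ and $y^{(n)}\uparrow y$,
coefficientwise. It follows that
\begin{equation}\label{eq:least}
y=\sup_nP^n(0),\qquad\text{so that $y\le y'$ whenever $y'\ge0$ and $P(y')\le y'$.}
\end{equation}
In particular the vector $e=y(\eps)$ is the least non-negative solution of the
system obtained by replacing both letters by the number $0$. If the generator is
rational, this is a first-order definition of $e$ in the ordered field of reals,
without parameters. So $e$ has algebraic coordinates, by the Tarski--Seidenberg
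theorem.

Write $y=e+\hat y$ and discard the indices $i$ such that $\hat y_i=0$. Expanding
$P(e+\hat y)$, we get
\[
\hat y=J\hat y+H(\hat y),
\]
where $J$ is a non-negative real matrix and $H$ is the right-hand side of a proper
system with non-negative coefficients. We claim that $J^n\to0$.

Fix $w\ne\eps$. The vector $h=H(\hat y)(w)$ depends only on coefficients of shorter
words, and $\hat y(w)=J\hat y(w)+h$. Hence $v=\sum_nJ^nh$ converges and
$v\le\hat y(w)$. Let $y'$ be obtained from $y$ by replacing $\hat y(w)$ by $v$. At
the modified coefficients, $P(y')$ equals $Jv+h=v$. At all the others,
$P(y')\le P(y)=y=y'$. By~\eqref{eq:least} we get $\hat y(w)=v$. So
$J^n\hat y(w)$, being the tail of a convergent series, tends to $0$. The sum of the
$\hat y(w)$ over a suitable finite set of words has only positive coordinates, and
the claim follows.

Thus $(I-J)^{-1}=\sum_nJ^n$ exists and is non-negative, and $\hat y$ is the solution
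of the proper system $\hat y=(I-J)^{-1}H(\hat y)$. The coefficients of this system
lie in the field generated by $e$ and the probabilities of the rules. Finally,
$U_{q_0Z_0}$ is nonzero and has no constant term, so it is a component of $\hat y$.
\end{proof}

\section{Smoothness}\label{sec:smooth}

The probabilities $\mu(w\zero^n)$ describe $F$ just to the right of $x_w$. We
collect them in the power series
\[
g_w(z)=\sum_{n\ge0}\mu(w\zero^n)\,z^n .
\]
A nonzero Taylor coefficient of order $j$ at $x_w$ makes $g_w$ blow up at $z=2^j$.
Each $g_w$ is algebraic, so this can happen for only finitely many $j$. That would
be enough for an analytic $F$. Under a finite amount of differentiability we need
to exclude one $j$ for all $w$ at once.

\begin{lemma}\label{lem:integral}
There is a nonzero polynomial $D\in\R[z]$ such that every $g_w$ is a root of a
monic polynomial with coefficients in $\R[z,1/D]$.
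\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:quotients} to the system of Proposition~\ref{prop:system}. The
algebra $\mathcal A$ contains $\mu$, hence every $w^{-1}\mu$. The map
$\phi(S)=\sum_nS(\zero^n)z^n$ is an algebra homomorphism into $\R[[z]]$, and
$g_w=\phi(w^{-1}\mu)$.

The algebra $\phi(\mathcal A)$ is generated by $z$, the $\phi(y_i)$ and the entries
of $\phi(N)=(I-\phi(M))^{-1}$. The $\phi(y_i)$ are algebraic over $\R(z)$, by
Lemma~\ref{lem:algebraic} with $L=\zero^*$, and therefore so are the other
generators. For each generator, choose a nonzero annihilating polynomial with
coefficients in $\R[z]$, and let $D$ be the product of the leading coefficients.
The generators are integral over $\R[z,1/D]$. Since integral elements form a ring,
so is every element of $\phi(\mathcal A)$.
\end{proof}

\begin{theorem}\label{th:smooth}
For every pushdown generator there is an integer $r\ge1$ with the following
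property. On every open interval $O\subseteq(0,1)$ where $F$ is $C^r$, it is a
polynomial of degree less than $r$. If the generator is rational, this polynomial
has algebraic coefficients.
\end{theorem}
\begin{proof}
Take $D$ from Lemma~\ref{lem:integral} and choose $r\ge1$ with $D(2^r)\ne0$. Let
$x\in O$ be a dyadic rational. Appending zeros if necessary, choose $w$ with
$x_w=x$ and $I_w\subseteq O$, and set $h=2^{-|w|}$. By~\eqref{eq:mu} and Taylor's
formula,
\[
\mu(w\zero^n)=F(x+h2^{-n})-F(x)=\sum_{j=1}^rc_j2^{-jn}+\rho_n2^{-rn},
\qquad c_j=\frac{h^jF^{(j)}(x)}{j!},
\]
with $\rho_n\to0$. Therefore
\[
g_w(z)=\sum_{j=1}^r\frac{c_j}{1-2^{-j}z}+\sum_{n\ge0}\rho_n(2^{-r}z)^n ,
\]
which extends $g_w$ to a meromorphic function on the disc $|z|<2^r$. Since
$\rho_n\to0$, we have $(1-t)\sum_n\rho_nt^n\to0$ as $t\uparrow1$. So
$(1-2^{-r}z)g_w(z)\to c_r$ as $z\uparrow2^r$ along the real axis.

The monic equation of Lemma~\ref{lem:integral} remains valid for this extension, by
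the identity theorem. Its coefficients are bounded near $2^r$, hence so are its
roots. Thus $g_w(z)$ stays bounded as $z\uparrow2^r$, and $c_r=0$. The continuous
function $F^{(r)}$ vanishes on a dense subset of $O$, so $F$ is a polynomial of
degree less than $r$ on $O$.

For $x=x_w\in O$, the law of $X$ has no atom at $x$. So $F(x)$ is the sum of the
$\mu(v)$ over the words $v$ with $|v|=|w|$ and $x_v<x$. For a rational generator
this number is algebraic, by Proposition~\ref{prop:system}. Lagrange interpolation
at $r$ dyadic points gives the last assertion.
\end{proof}

\section{Singular points}\label{sec:singular}

Theorem~\ref{th:smooth} does not say where one polynomial may give way to another.
As the coefficients range over algebraic numbers, one could expect the same of the
break points. We prove that they are rational. We begin with a fact about
sequences, which is implicit in the Galois theory of difference
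equations~\cite{vdPS}.

\begin{lemma}\label{lem:periodic}
Let $(b_n)$ be a sequence in $\{0,1\}$. Assume that there are P-recursive sequences
$\alpha_0,\alpha_1$ such that, for all large $n$ and both $b\in\{0,1\}$, we have
$\alpha_b(n)\ne0$ iff $b_n=b$. Then $(b_n)$ is eventually periodic.
\end{lemma}
\begin{proof}
Identify two real sequences when they agree for all large $n$. The resulting ring
has no nonzero nilpotent element. It is an algebra over the field $\R(n)$, because
a nonzero polynomial is eventually nonzero. Let $\sigma$ be the shift, and let
$\mathcal R$ be the $\R(n)$-subalgebra generated by the $\sigma^i\alpha_b$, for
$i\ge0$ and $b\in\{0,1\}$. By the recurrences, finitely many of these elements
generate $\mathcal R$. So $\mathcal R$ is Noetherian and reduced. It has finitely
many minimal prime ideals, and their intersection is $0$.

By the pigeonhole principle, there are $i<j$ such that $\sigma^i\alpha_0$ and
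$\sigma^j\alpha_0$ belong to exactly the same minimal primes. Since
$\sigma^i\alpha_0\cdot\sigma^i\alpha_1=0$, each minimal prime contains
$\sigma^i\alpha_0$ or $\sigma^i\alpha_1$. In both cases it contains
$\sigma^j\alpha_0\cdot\sigma^i\alpha_1$, so this product is $0$. This means that,
for large $n$, $b_{n+i}=1$ implies $b_{n+j}=1$. On each residue class modulo $j-i$,
the sequence $(b_n)$ is thus eventually non-decreasing, hence eventually constant.
\end{proof}

\begin{theorem}\label{th:singular}
Consider a pushdown generator and the integer $r$ of Theorem~\ref{th:smooth}. Let
$\theta$ be irrational and let $O=(\theta-\delta,\theta+\delta)\subseteq(0,1)$. If
$F$ is $C^r$ on $O\setminus\{\theta\}$, then $F$ is a polynomial on the whole of
$O$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:smooth} and right continuity, there are polynomials $P_-,P_+$ of
degree less than $r$ such that $F=P_-$ on $(\theta-\delta,\theta)$ and $F=P_+$ on
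$[\theta,\theta+\delta)$. Assume for a contradiction that $P_-\ne P_+$.

Let $b_1b_2\cdots$ be the binary expansion of $\theta$, and set
$\tau_n=b_1\cdots b_n$. As $\theta$ is irrational, $\tau_n$ is the only word $w$ of
length $n$ with $\theta\in I_w$, and $\theta$ is interior to $I_{\tau_n}$. Fix a
prefix $u$ of the expansion with $I_u\subseteq O$, and fix a power of two
$m=2^s\ge2r$. For $w\in u\Sigma^*$, let $h=2^{-|w|-s}$ and define
\[
E_j(w)=\Delta_h^rF(x_w+jh),\qquad 0\le j\le m-r .
\]
These numbers involve only the $m+1$ \emph{grid points} $x_w+ih$ $(0\le i\le m)$,
which lie in $I_w$. We make three observations.

First, $F$ is continuous at the grid points. By~\eqref{eq:mu}, its first
differences on the grid are the numbers $\mu(wv)$ with $|v|=s$. Hence
\begin{equation}\label{eq:stencil}
E_j(w)=\sum_{v\in\Sigma^s}c_{j,v}\,\mu(wv)
\end{equation}
for integers $c_{j,v}$ which do not depend on $w$.

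Second, if $w$ is not one of the $\tau_n$, then $F$ is a polynomial of degree less
than $r$ on $I_w$. So $E_j(w)=0$ for all $j$.

Third, for all large $n$, some $E_j(\tau_n)$ is nonzero. Indeed, if they all
vanish, then $F$ agrees on the grid with a single polynomial $P$ of degree less
than $r$. At least $r$ grid points lie on the same side of $\theta$, so $P=P_-$ or
$P=P_+$. The two ends of $I_{\tau_n}$ are grid points on opposite sides of
$\theta$, so $P_+-P_-$ vanishes at one of them. These ends are different from
$\theta$ and tend to it, and $P_+-P_-$ has finitely many zeros. So this happens for
only finitely many $n$.

Now, for $b\in\Sigma$ and $n>|u|$, set
\[
d_{j,b}(n)=\sum_{w\in u\Sigma^*b,\ |w|=n}E_j(w).
\]
By~\eqref{eq:stencil}, this is the coefficient of $z^{n+s}$ in
$\sum_vc_{j,v}\sum_{w'\in u\Sigma^*bv}\mu(w')z^{|w'|}$. That series is algebraic,
by Proposition~\ref{prop:system} and Lemma~\ref{lem:algebraic}. So the sequences
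$d_{j,b}$ and $\alpha_b=\sum_jd_{j,b}^2$ are P-recursive.

By the second observation, $d_{j,b}(n)$ equals $E_j(\tau_n)$ if $b_n=b$, and $0$
otherwise. By the third one, for large $n$ we have $\alpha_b(n)\ne0$ iff $b_n=b$.
Lemma~\ref{lem:periodic} shows that the expansion of $\theta$ is eventually
periodic, which contradicts the irrationality of $\theta$.
\end{proof}

\section{Construction of the generators}\label{sec:converse}

For the converse, the stack is needed only before the first digit is written. We
use it to make one choice with algebraic probabilities, and then hand over to a
finite-state generator.

A real polynomial $R$ of degree at most $n$ has a unique \emph{Bernstein form}
\[
R(x)=\sum_{k=0}^nR_k\binom nkx^k(1-x)^{n-k},
\]
and we set $\|R\|_n=\max_k|R_k|$. The $R_k$ are rational linear combinations of
the usual coefficients of $R$. We use three standard facts.
\begin{itemize}
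\item[(B1)] For a fixed $R$, we have $\max_k|R_k-R(k/n)|\to0$ as $n\to\infty$. By
linearity it is enough to check this for $R=x^j$, where
$R_k=\binom kj/\binom nj$.
\item[(B2)] $\|RS\|_{n+n'}\le\|R\|_n\|S\|_{n'}$. Indeed, by Vandermonde's identity,
each $(RS)_k$ is a convex combination of products $R_iS_{k-i}$.
\item[(B3)] $|R'|\le2n\|R\|_n$ on $[0,1]$, because the Bernstein coefficients of
$R'$ in degree $n-1$ are the $n(R_{k+1}-R_k)$.
\end{itemize}

\subsection{Coins of Algebraic Bias}

\begin{lemma}\label{lem:coin}
Let $\alpha\in[0,1]$ be algebraic. There is a recursive procedure, with finitely
many local values and rational probabilities, which terminates almost surely and
returns $1$ with probability $\alpha$ and $0$ otherwise.
\end{lemma}
\begin{proof}
We may assume that $\alpha$ is irrational. Choose rationals
$0\le a<\alpha<b\le1$ such that $[a,b]$ contains no other conjugate of $\alpha$. A
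coin of bias $\alpha$ is obtained by returning $1$ with probability $a$, returning
$0$ with probability $1-b$, and otherwise tossing a coin of bias
$(\alpha-a)/(b-a)$. So we may also assume that $\alpha$ is the only root in $[0,1]$
of its minimal polynomial $f\in\Q[x]$.

Write $f=(x-\alpha)f_1$. The polynomial $f_1$ does not vanish on $[0,1]$, so there
is a real $\lambda$ such that $L=1-\lambda f_1$ satisfies $0<L<1$ on $[0,1]$. By
(B1), there is $n_0\ge1$ with $\rho=\|L\|_{n_0}<1$. For an integer $t\ge1$, set
\[
R^*=(x-\alpha)L^t,\qquad n=tn_0+1,\qquad \eta=\frac1{2n}.
\]
By (B2), $\|R^*\|_n\le\rho^t$. We fix $t$ so large that $\rho^t<\eta/2$ and
$\eta/2<\alpha<1-\eta/2$. Observe that $f$ divides
$x-\alpha-R^*=(x-\alpha)(1-L^t)$.

Consider the pairs $(c,R)$, where $c\in\R$ and $R$ is a real polynomial of degree
at most $n$, such that $f$ divides $x-c-R$. They form an affine space defined by
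rational linear equations, so its rational points are dense in it. It contains
$(\alpha,R^*)$. Hence there are $c\in\Q$ and $R\in\Q[x]$ such that
\[
\alpha=c+R(\alpha),\qquad \|R\|_n<\eta/2,\qquad \eta/2<c<1-\eta/2 .
\]
The procedure is as follows.
\begin{itemize}
\item With probability $c-\eta/2$, return $1$.
\item With probability $1-c-\eta/2$, return $0$.
\item With probability $\eta$, make $n$ recursive calls. If $k$ of them return $1$,
then return $1$ with probability $1/2+R_k/\eta$, and $0$ otherwise.
\end{itemize}
All these probabilities are rational and lie in $[0,1]$, and a frame holds only two
counters bounded by $n$. The calls form a branching process with mean offspring
$n\eta=1/2$, so the procedure terminates almost surely. The probability $p$ of
returning $1$ satisfies
\[
p=c-\frac\eta2+\eta\sum_{k=0}^n\binom nkp^k(1-p)^{n-k}
\Bigl(\frac12+\frac{R_k}\eta\Bigr)=c+R(p).
\]
By (B3), $|R'|<1/2$ on $[0,1]$. So this equation has at most one solution in
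$[0,1]$, and $p=\alpha$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume that $F$ is piecewise smooth and is generated by a rational generator. By
Theorem~\ref{th:singular}, $F$ is smooth around each irrational point of $(0,1)$.
So its finitely many singular points are rational. Between two consecutive ones it
is a polynomial with algebraic coefficients, by Theorem~\ref{th:smooth}. This is
$(\ast)$.

Conversely, assume $(\ast)$ and that $F'$ has no isolated irrational zero. On each
$(t_i,t_{i+1})$, either $F'$ is identically zero or it has finitely many zeros, all
rational. Let $q$ be a common denominator of these zeros and of the $t_i$.

Consider an interval $(l/q,(l+1)/q)$ on which $F'$ is not identically zero, and put
$y=qx-l$. There we have $F'(x)=y^i(1-y)^jP(y)$, where $P$ has algebraic
coefficients and is positive on $[0,1]$. By (B1), the Bernstein coefficients of $P$
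in a large enough degree are positive, and they are algebraic. So, on this
interval, $F'$ is a combination with positive algebraic coefficients of densities
of laws $\beta(l,k,n)$ from Example~\ref{ex:beta}.

The jumps of $F$ occur at the $t_i$ and have algebraic sizes. The Dirac measure at
a rational point has a finite-state generator, which writes an eventually periodic
sequence. Altogether, the measure defined by $F$ is a finite mixture
$\sum_{i=1}^m\lambda_i\nu_i$, where the $\lambda_i$ are positive algebraic numbers
and each $\nu_i$ has a rational finite-state generator.

Using Lemma~\ref{lem:coin}, toss coins of biases
$\lambda_i/(\lambda_i+\dots+\lambda_m)$, for $i=1,2,\dots$, until one of them
returns $1$. This selects the index $i$ with probability $\lambda_i$. Then run the
generator of $\nu_i$.
\end{proof}

\section{Zeros of the density}\label{sec:zeros}

Let us now allow arbitrary real probabilities. The mixtures of the previous proof
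may then have arbitrary weights, so every probability density which is a real
polynomial, positive on $[0,1]$, is generated. There is no arithmetic constraint
left on the coefficients. One remains on the zeros.

\begin{proposition}\label{prop:zeros}
Consider a pushdown generator with real probabilities. Assume that, near
$\theta\in(0,1)$, the function $F$ is a non-constant polynomial with
$F'(\theta)=0$. Then $\theta$ is algebraic.
\end{proposition}
\begin{proof}
Assume that $\theta$ is transcendental. Then there is a derivation $\partial$ of
the field $\R$ with $\partial\theta=1$; like every derivation, it vanishes on $\Q$.

Let $w$ have length $n\ge1$. Unfolding the proper system of
Proposition~\ref{prop:system} expresses $\mu(w)$ as a finite sum over derivation
trees. Each tree contributes a product of positive coefficients of the system, one
for each node. A node with at most one child produces a letter, so there are at
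most $n$ such nodes, and at most $2n$ nodes in all. Let $C$ be the maximum of
$|\partial c|/c$ over the nonzero coefficients $c$ of the system. The Leibniz rule
gives
\begin{equation}\label{eq:derivation}
|\partial\mu(w)|\le2Cn\,\mu(w).
\end{equation}

Near $\theta$, write $F'=p=(x-\theta)^\kappa p_1$, with $\kappa\ge1$ and
$p_1(\theta)\ne0$. Let $p^\partial$ and $p_1^\partial$ be obtained by applying
$\partial$ to the coefficients of $p$ and $p_1$. Then
\[
\frac{p^\partial(x)}{p(x)}=-\frac{\kappa}{x-\theta}+\frac{p_1^\partial(x)}{p_1(x)},
\]
and the last term is bounded near $\theta$. For large $n$, choose $w$ of length $n$
with $I_w\subseteq[\theta+2^{-n},\theta+3\cdot2^{-n}]$. On $I_w$ we have $p>0$ and
$p^\partial\le-2^{n-2}p$. By~\eqref{eq:mu}, $\mu(w)=\int_{I_w}p>0$. Since the ends
of $I_w$ are rational, $\partial\mu(w)=\int_{I_w}p^\partial$. Hence
$|\partial\mu(w)|\ge2^{n-2}\mu(w)$, which contradicts~\eqref{eq:derivation} for
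large $n$.
\end{proof}

\section{Related work and conclusion}\label{sec:related}

The model of digit-by-digit generation is due to Knuth and Yao~\cite{KY}, and the
closest result to ours is the finite-state classification of Kindler and
Romik~\cite{KR}. The use of mixtures of order statistics in
Section~\ref{sec:converse} comes from these two papers. Context-free generators
were considered by Yao~\cite{Yao}. Ruling out a context-free description because
a generating function has too many singularities is a classical
method~\cite{CS,Flajolet}, and we claim no novelty for Theorem~\ref{th:smooth} in
the special case of an analytic $F$. Our contributions are the uniform version
under finite differentiability, the rationality of isolated singular points, and
the resulting classification. For weighted finite automata, smoothness is likewise
known to force polynomials~\cite{DKS}.

The equations of Section~\ref{sec:generators} are those of probabilistic pushdown
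automata and recursive Markov chains~\cite{EKM,EY}, with the output recorded. The
algebraicity of termination probabilities is well known in that setting.
Recursive simulation of coins was studied by Mossel and Peres~\cite{MP} and by
Flajolet, Pelletier and Soria~\cite{FPS}. The idea behind Lemma~\ref{lem:coin},
realizing an algebraic number as an attracting fixed point of a rational random
process, also appears in the theory of population protocols~\cite{BFK}. The
contrast with~\cite{MP} comes from the role of the variable. There it is the bias
of a coin, which enters the equations as a coefficient. Here it is a position in
$[0,1]$, which the machine can reach only through its digits.

\medskip
We have shown that a pushdown generator can produce a piecewise smooth
distribution only if it is piecewise polynomial, with algebraic coefficients and
rational break points. These conditions are sufficient as soon as the density has
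no isolated irrational zero, and the stack is then needed only for one initial
choice. It remains to decide whether a polynomial density produced by a pushdown
generator can vanish at an irrational algebraic point. By
Proposition~\ref{prop:zeros}, these are the only irrational zeros that could
occur, even with real probabilities. A negative answer would make the statement
of Kindler and Romik valid for pushdown generators word for word, with algebraic
coefficients in place of rational ones.

\end{document}
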